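\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\title{Curvature decay and classification in $SU(2)^2$-invariant\\ Calabi-Yau gauge theory}
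\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Stein's conjecture that an $SU(2)^2$-invariant solution of the Calabi-Yau monopole equations on $T^*S^3$, $\cO(-1)\oplus\cO(-1)$ or $\cO(-2,-2)$ either blows up at finite distance or has quadratically decaying curvature. The proof works for every compact gauge group, and gives convergence to a conical solution at a polynomial rate. For every compact gauge group, and with no hypothesis at infinity, we then classify all invariant solutions on the two resolutions. On $T^*S^3$ we classify all invariant instantons, and all invariant monopoles of generic mass.
\end{abstract}

\section{Introduction}

The programme of Donaldson and Segal \cite{DS} calls for an understanding of instantons and monopoles on non-compact Calabi-Yau 3-folds. On an asymptotically conical manifold one normally begins by assuming that the curvature decays like the inverse square of the distance. It is then natural to ask whether this assumption discards any solutions.

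The basic test cases are the three geometries on which $K=SU(2)^2$ acts with co-homogeneity one: the smoothing $T^*S^3$ of the conifold, its small resolution $\cO(-1)\oplus\cO(-1)$, and the canonical bundle $\cO(-2,-2)$ of $\mathbb{CP}^1\times\mathbb{CP}^1$. Oliveira \cite{Oli} constructed invariant monopoles on the first. Stein \cite{Ste} classified the invariant solutions on all three, under two restrictions: the gauge group has rank one, and the curvature decays quadratically. He conjectured that every invariant solution without this decay blows up in finite time, and observed that rescaling arguments confirm this for certain instantons. The classification is still quoted with the decay hypothesis in the recent paper \cite{FO}. Here we prove the conjecture and also treat gauge groups of arbitrary rank.

\subsection{Overview}

Let $(M,\omega,\Omega)$ be one of the three manifolds, with any of its invariant asymptotically conical Calabi-Yau structures, and let $t$ be the distance to the singular orbit. Let $G\subset U(n)$ be any compact Lie group, and $P$ a principal $G$-bundle to which the $K$-action lifts. The \emph{monopole equations} for a connection $A$ and a section $\Phi$ of the adjoint bundle are
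\begin{equation}\label{mono}
F_A\wedge\omega^2=0,\qquad F_A\wedge\operatorname{Im}\Omega=-\tfrac12\, d_A\Phi\wedge\omega^2 .
\end{equation}
Solutions with $\Phi=0$ are \emph{instantons}, or Hermitian Yang-Mills (HYM) connections. Gauge transformations are always taken to commute with $K$.

\begin{maintheorem}\label{A}
Let $(A,\Phi)$ be an invariant solution of \eqref{mono} on $\{t_0<t<t_1\}$, with $t_1\le\infty$ maximal.
\begin{enumerate}[\normalfont(i)]
\item If $t_1<\infty$, then $|F_A|\to\infty$ as $t\to t_1$.
\item If $t_1=\infty$, then $|F_A|=O(t^{-2})$. Moreover, there are an instanton $A_\infty$ on the asymptotic cone pulled back from the link, an $A_\infty$-parallel section $\Phi_\infty$, and $\kappa>0$, such that in the temporal gauge
\[ |A-A_\infty|=O(t^{-1-\kappa}),\qquad |\Phi-\Phi_\infty|=o(t^{-2}). \]
\end{enumerate}
\end{maintheorem}

See \S\ref{apriori} and \S\ref{asymptotics} for the proof. For $G=SU(2)$ this is Stein's conjecture. Thus the lists in \cite[Theorems A, B, D, E]{Ste} are complete with no condition on the curvature, and every other member of the local families found there blows up at finite distance.

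The remaining results need some notation. The principal isotropy group $H$ is a circle, times $\mathbb Z_2$ in the case of $\cO(-2,-2)$. It acts on a fibre of $P$ by a homomorphism $\rho:H\to G$. Let $L$ be the centraliser of $\rho(H)$, with Lie algebra $\fl$, and let $h\in i\fl$ be the Hermitian generator of the circle action. Let $\fg_\pm\subset\fg^\C$ be the $\pm2$-eigenspaces of $\ad h$, intersected with the fixed space of $\mathbb Z_2$ when that factor is present. Put
\[ V=\fg_+\oplus\fg_-,\qquad \nu(Y)=[Y_1,Y_1^*]+[Y_2,Y_2^*]\in i\fl\quad\text{for } Y=(Y_1,Y_2)\in V, \]
and use the inner product $\ip{X}{X'}=\operatorname{Re}\tr(X^*X')$. We call $m=-i\Phi_\infty\in i\fl$ the \emph{mass} of a solution.

\begin{maintheorem}\label{B}
On $\cO(-1)\oplus\cO(-1)$ and $\cO(-2,-2)$, every invariant solution of \eqref{mono} is an instanton with a parallel Higgs field. On $T^*S^3$, every invariant solution satisfies $\int_M|d_A\Phi|^2=2\operatorname{Vol}(S)\ip{m}{h}$, where $S$ is the link of the asymptotic cone.
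\end{maintheorem}

This is proved in \S\ref{asymptotics}. An invariant instanton is the same as an invariant HYM reduction to $G$ of a $K$-equivariant holomorphic $G^\C$-bundle $\cP$. Such bundles are listed in Proposition \ref{bundles}. Each determines an element $Z^0\in V$, and its group $\operatorname{Aut}\cP$ of equivariant automorphisms is a subgroup of $L^\C$.

Call $(\beta,g)\in i\fl\times L^\C$ \emph{balanced} if $\Ad_gZ^0$ lies in the sum of the eigenspaces of $\ad\beta$ with eigenvalue at most $2$, and its component $Y_\infty$ of eigenvalue $2$ satisfies $\nu(Y_\infty)=\beta$. Let $U_\beta\subset L^\C$ be the unipotent group generated by the negative eigenspaces of $\ad\beta$.

\begin{maintheorem}\label{C}
On each of the three manifolds, the invariant HYM reductions of $\cP$ are in bijection with the balanced pairs, modulo
\begin{equation}\label{equiv}
(\beta,g)\sim(l\beta l^{-1},\,lug),\qquad l\in L,\ u\in U_\beta .
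\end{equation}
The limit $A_\infty$ of the corresponding instanton is determined by $(\beta,Y_\infty)$. Two of these instantons are gauge equivalent exactly when their classes differ by the right action of $\operatorname{Aut}\cP$ on $g$.
\end{maintheorem}

See \S\ref{instantons}. Theorems \ref{B} and \ref{C} account for all invariant solutions on the two resolutions.

On $T^*S^3$, each equivariant bundle is $P_\varrho=K\times_{SU(2)}(\R^3\times G)$ for some $\varrho:SU(2)\to G$. Let $X_0\in\fg_+$ be the image under $\varrho_*$ of the standard nilpotent element, and let $\mathcal C_\varrho$ be the set of $m_0\in i\fl$ such that $X_0$ lies in the sum of the non-negative eigenspaces of $\ad m_0$. This set contains a neighbourhood of $h$. We say that a solution is \emph{of Bogomol'nyi type} if the Reeb component $a$ of the connection, defined in \S\ref{odes}, vanishes identically.

\begin{maintheorem}\label{D}
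On $P_\varrho\to T^*S^3$:
\begin{enumerate}[\normalfont(i)]
\item Every invariant solution for which $\ad m$ is injective on $\fg_+$ is of Bogomol'nyi type. In particular this holds when $m$ is regular.
\item Up to gauge, the solutions of Bogomol'nyi type are in bijection with $\mathcal C_\varrho/Z_G(\varrho)$, where $Z_G(\varrho)$ is the centraliser of $\varrho$. The mass of the solution labelled by $m_0$ is $L$-conjugate to $m_0$.
\end{enumerate}
\end{maintheorem}

See \S\ref{monopoles}. For connected simple $G$ and principal $\varrho$, the set $\mathcal C_\varrho$ is the closed Weyl chamber. For $SU(2)$ it is the half-line of \cite{Oli}.

One case remains unclassified: monopoles on $T^*S^3$ with non-zero, non-generic mass which are not of Bogomol'nyi type. These do not occur in rank one. They do occur in higher rank, for example as the product of one of Oliveira's monopoles with one of Stein's instantons $S_\xi$, $\xi\ne0$. Theorems \ref{A} and \ref{B} apply to them, but we do not describe their moduli.

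Several ideas below come from earlier work. On the cone itself, the invariant instanton equations in higher rank were studied in \cite{GLPS,Spe}. Asymptotics and an energy formula for rank one monopoles, without symmetry but assuming quadratic decay, are in \cite{FNO,FO}. The translation of such ODEs into curves in a symmetric space goes back to Donaldson \cite{Don84} and Kronheimer \cite{Kro}. The existence step in Theorem \ref{C} is the exhaustion method of \cite{NR}; see \cite{Zha} for related existence theorems. Lemma \ref{loj} is a form of Kirwan's minimal degeneracy \cite{Kir}, and the resulting polynomial rate parallels the theorem of Sun and Zhang \cite{SZ} for metrics. Theorem \ref{D}(ii) uses Oliveira's reduction to $\R^3$, and is analogous to the description of Euclidean monopoles by rational maps \cite{Jar}.

\subsection{Plan of paper}

In \S\ref{prelim} we choose a frame in which the three geometries look alike, and in \S\ref{gauge} we write \eqref{mono} as a system of matrix ODEs. The main estimate is in \S\ref{apriori}: the size of the $V$-component of the connection obeys an inequality $f''\ge cf^2-Cf$, whose constants do not depend on the other fields. Sections \ref{asymptotics}--\ref{monopoles} deduce the asymptotics and the classification. Appendix \ref{app} lists the equivariant holomorphic bundles.

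\section{Preliminaries}\label{prelim}

Let $\se,\sff,\sh$ be the standard basis of $\mathfrak{sl}_2(\C)$. Let $\se_j,\sff_j,\sh_j$ be the corresponding complex left-invariant vector fields on the $j$th factor of $K$, so that $\bar\se_j=-\sff_j$ and $\bar\sh_j=-\sh_j$. The circle in $H$ is generated by $i(\sh_1+\sh_2)$. The singular isotropy group $H'$ is $\triangle SU(2)$, $U(1)\times SU(2)$ or $U(1)^2$ for the three manifolds respectively. We fix a normal geodesic $c$, and use it to pull tensors back to $\R_{>0}\times K$.

We recall the metrics from \cite[\S2.2]{Ste}. They are given by positive analytic functions $\lambda,\mu,u_1$ of $t>0$ and a constant $u_0$, with $\mu^2=u_1^2-u_0^2$ and $\dot u_1=2\lambda$. Set $\epsilon=1$ for $T^*S^3$ and $\epsilon=0$ otherwise. We use a second radial variable $r$, with
\[ dr=\frac{3\,dt}{4\lambda},\qquad 3\lambda\mu=e^{4r}-\epsilon e^{-4r}. \]
A dot means $d/dt$ and a prime means $d/dr$. On the resolutions, $(\lambda\mu)^2-u_1^3+3u_0^2u_1$ is constant. On $T^*S^3$, we have $u_0=0$ and $\mu^3=\frac49(\sinh4r\cosh4r-4r)$. In that case $\lambda$ is even in $t$, $r$ and $\mu$ are odd, $\lambda(0)=1$ and $\dot\mu(0)=2$. Define
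\[ N_1=\sqrt{3\lambda(u_1-u_0)},\qquad N_2=\sqrt{3\lambda(u_1+u_0)},\qquad k_j=\frac{N_j'}{N_j},\qquad b=\frac{16\lambda^2}{3\mu}. \]
By the explicit formulae, $\lambda\sim t$ and $\mu\sim t^2$ at infinity. Moreover
\begin{equation}\label{limits}
b\to\tfrac{16}3,\quad k_j\to2,\quad k_j'\to0,\quad \lambda'/\lambda\to\tfrac43,\quad u_1/\mu\to1,\quad u_0/\mu\to0,\quad N_je^{-2r}\to1,
\end{equation}
all exponentially fast in $r$. The principal orbits have volume $\lambda\mu^2\operatorname{Vol}(S)$.

Let $\theta^j$ be the left-invariant form dual to $\se_j$. Let $\eta$ be the left-invariant form which kills $\se_j,\sff_j,\sh_1+\sh_2$ and has $\eta(\sh_1-\sh_2)=-\frac{4i}3$. In the notation of \cite{Ste}, $\theta^j=v^j+iw^j$ and $\eta=\eta^{se}$. Expanding the products shows that the Calabi-Yau structure is $\omega=\frac i2\sum\zeta^j\wedge\bar\zeta^j$, $\Omega=\zeta^0\wedge\zeta^1\wedge\zeta^2$, where
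\[ \zeta^0=dt+i\lambda\eta,\qquad
\zeta^1=\sqrt{\tfrac{2\mu}3}\,\frac{e^{2r}\bar\theta^1-\epsilon e^{-2r}\bar\theta^2}{N_2},\qquad
\zeta^2=\sqrt{\tfrac{2\mu}3}\,\frac{e^{2r}\theta^2-\epsilon e^{-2r}\theta^1}{N_1}. \]
The $(0,1)$-vectors are spanned by
\[ \xi_0=\partial_r-(\sh_1-\sh_2),\qquad \xi_1=e^{2r}\se_1+\epsilon e^{-2r}\se_2,\qquad \xi_2=e^{2r}\sff_2+\epsilon e^{-2r}\sff_1. \]
These satisfy $[\xi_0,\xi_j]=0$ and $[\xi_1,\xi_2]=\epsilon(\sh_1+\sh_2)$. The frame dual to the $\bar\zeta^j$ is
\begin{equation}\label{frame}
\bar\partial_0=\frac{3\xi_0}{8\lambda},\qquad \bar\partial_1=\sqrt{\tfrac3{2\mu}}\,\frac{\xi_1}{N_1},\qquad \bar\partial_2=-\sqrt{\tfrac3{2\mu}}\,\frac{\xi_2}{N_2}.
\end{equation}

\section{Calabi-Yau Gauge Theory}\label{gauge}

\subsection{The Invariant ODEs}\label{odes}

In the temporal gauge, an invariant connection is a family of $H$-equivariant linear maps $A:\mathfrak k\to\fg$ extending $\rho_*$ \cite{Wan}. We extend $A$ complex-linearly, so $h=A(\sh_1+\sh_2)$. The pair $(A,\Phi)$ is then encoded by
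\[ a=A(\sh_1-\sh_2)\in i\fl,\qquad \varphi=-i\Phi\in i\fl,\qquad Z=(A(\xi_1),A(\xi_2))\in V. \]
Put $Y_j=Z_j/N_j$ and $\psi=\frac43\lambda\varphi$. Write $\Sigma$ and $\Xi$ for the Hermitian and skew-Hermitian parts of $[Y_1,Y_2]$, and $\nu$ for $\nu(Y)$. For $y\in i\fl$ define real-linear operators on $V$ by
\[ J_yY=(-[y,Y_2^*],\,[y,Y_1^*]),\qquad kY=(k_1Y_1,k_2Y_2). \]

\begin{prop}
On the principal orbits, \eqref{mono} is equivalent to
\begin{align}
Y'&=[a,Y]+J_\psi Y-kY,\label{eY}\\
a'&=b\big(\nu-\mu^{-1}(u_1a+u_0h)\big),\label{ea}\\
\lambda\mu^2\dot\varphi&=2\epsilon h-6\lambda\mu\,\Sigma,\label{ephi}\\
[a,\psi]&=-2b\,\Xi.\label{static}
\end{align}
\end{prop}

\begin{proof}
In the frame \eqref{frame}, the equations \eqref{mono} read $\sum_jF(\bar\partial_j,\partial_j)=0$, and $F(\bar\partial_p,\bar\partial_q)=\frac12\nabla_{\partial_j}\varphi$ for $(j,p,q)$ cyclic. Since $A(\bar\xi_j)=-Z_j^*$ for $j=1,2$, the structure equation gives
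\begin{gather}
F(\xi_0,\xi_j)=Z_j'-[a,Z_j],\qquad F(\xi_1,\xi_2)=[Z_1,Z_2]-\epsilon h,\qquad F(\xi_0,\bar\xi_0)=2a',\notag\\
F(\xi_j,\bar\xi_j)=-[Z_j,Z_j^*]+\tfrac32\lambda\mu\,a-\tfrac{(-1)^j}2(e^{4r}+\epsilon e^{-4r})h.\label{F11}
\end{gather}
Also $\nabla_{\bar\xi_0}\varphi=\varphi'+[a,\varphi]$ and $\nabla_{\bar\xi_j}\varphi=[\varphi,Z_j^*]$. The trace equation now gives \eqref{ea}, and the equations for $F(\xi_0,\xi_j)$ give \eqref{eY}. The last equation is
\[ \varphi'+[a,\varphi]=-\frac{8\lambda}{\mu}\Big([Y_1,Y_2]-\frac{\epsilon h}{3\lambda\mu}\Big), \]
whose Hermitian and skew-Hermitian parts are \eqref{ephi} and \eqref{static}.
\end{proof}

For $G=SU(2)$ these reduce to the equations of \cite{Ste}, with $a=a_0\sh$, $A(\se_1)=a_1\se$, $A(\sff_2)=a_2\sff$ and $\varphi=\phi\sh$. We will use the following identities.

\begin{lemma}\label{algebra}
For $x,y\in i\fl$, the operators $\ad x$ and $J_y$ are symmetric on $V$, and $J_y^2=(\ad y)^2$. Moreover:
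\begin{enumerate}[\normalfont(i)]
\item $\ip{[x,Y]}{Y}=\ip x\nu$ and $\ip{J_yY}{Y}=-2\ip y\Sigma$.
\item $\ip{[x,Y]}{J_yY}=-\ip{[x,y]}{\Xi}$. Hence \eqref{static} implies $\ip{[a,Y]}{J_\psi Y}=2b|\Xi|^2$.
\item $|h|^2\big(|\nu|^2+4|\Sigma|^2+4|\Xi|^2\big)\ge2|Y|^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Invariance of the trace gives $\ip{J_yY}{\tilde Y}=-\ip{y}{[\tilde Y_1,Y_2]+[Y_1,\tilde Y_2]}$. This yields the symmetry of $J_y$ and the second part of (i), and with $\tilde Y=[x,Y]$ it yields (ii). The first part of (i) and the formula for $J_y^2$ are immediate.

For (iii), let $\nu_j=[Y_j,Y_j^*]$. The Jacobi identity gives $\ip{\nu_1}{\nu_2}=|[Y_1^*,Y_2]|^2-|[Y_1,Y_2]|^2$, so
\[ |\nu|^2+4|[Y_1,Y_2]|^2\ge|\nu_1|^2+|\nu_2|^2 . \]
Finally $|h||\nu_j|\ge|\ip h{\nu_j}|=2|Y_j|^2$.
\end{proof}

\subsection{Conical Solutions}

The cone is the case $\epsilon=u_0=0$, $\lambda=t$, $\mu=t^2$. A constant triple $(a,Y,\varphi)=(\beta,Y_\infty,m)$ defines an instanton on the cone with parallel Higgs field precisely when
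\begin{equation}\label{model}
[\beta,Y_\infty]=2Y_\infty,\quad \nu(Y_\infty)=\beta,\quad [Y_{\infty,1},Y_{\infty,2}]=0,\quad [m,\beta]=0,\quad [m,Y_\infty]=0.
\end{equation}
The first two conditions say that $(\beta,Y_\infty)$ is a critical point of
\[ W(a,Y)=\tfrac12|a|^2-\ip a{\nu(Y)}+2|Y|^2,\qquad \nabla W=\big(a-\nu,\ 4Y-2[a,Y]\big). \]
These critical points may be degenerate. They nevertheless satisfy a one-sided \L ojasiewicz inequality with the optimal exponent.

\begin{lemma}\label{loj}
Near any critical point $x_0$ of $W$, we have $W(x)-W(x_0)\le C|\nabla W(x)|^2$.
\end{lemma}

\begin{proof}
Write $x_0=(\beta,Y_\infty)$. Then $|\beta|^2=2|Y_\infty|^2$, so $W(x_0)=\frac12|\beta|^2$. Given $x=(a,Y)$, let $\tilde\beta$ be an $L$-conjugate of $\beta$ nearest to $a$. It commutes with $a$, and $|\tilde\beta-a|\le|\beta-a|$. Using $-\frac12|\nu|^2\le\frac12|\beta|^2-\ip{\tilde\beta}\nu$, we obtain
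\[ W(x)=\tfrac12|a-\nu|^2-\tfrac12|\nu|^2+2|Y|^2\le W(x_0)+\tfrac12|a-\nu|^2+\ip{(2-\ad\tilde\beta)Y}{Y}. \]
Diagonalise $\ad a$ and $\ad\tilde\beta$ simultaneously. If $a$ is close to $\beta$, then $2-\ad a$ is bounded away from zero on each joint eigenspace where $\ad\tilde\beta\neq2$. So the last term is at most $C|(2-\ad a)Y|^2$.
\end{proof}

\section{ODE Analysis}

\subsection{An A Priori Estimate}\label{apriori}

\begin{prop}\label{KO}
Fix a principal orbit $r=r_0$. There are constants $c_0,C>0$, depending only on $M$, $r_0$ and $h$, with the following property. For any solution of \eqref{eY}--\eqref{static} on $(r_-,r_+)\subset(r_0,\infty)$, the function $f=|Y|^2$ satisfies
\begin{equation}\label{KOeq}
f''\ge c_0f^2-Cf,\qquad f(r)\le C\big(1+(r-r_-)^{-2}+(r_+-r)^{-2}\big).
\end{equation}
\end{prop}

\begin{proof}
We may assume $h\ne0$, since otherwise $V=0$. On $[r_0,\infty)$ the functions in \eqref{limits} are bounded, and $b$ is bounded away from zero. Write \eqref{eY} as $Y'=\mathcal BY$, where $\mathcal B=\ad a+J_\psi-k$ is symmetric. By Lemma \ref{algebra}(i),
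\[ \tfrac12f''=2|\mathcal BY|^2+\ip{a'}\nu-2\ip{\psi'}\Sigma-\ip{k'Y}Y . \]
Equation \eqref{ephi} gives $\psi'=\frac{\lambda'}\lambda\psi-2b\Sigma+\frac{2\epsilon b}{3\lambda\mu}h$. Using this, \eqref{ea}, and Lemma \ref{algebra}(i),(ii), we find
\begin{align*}
\ip{a'}\nu&\ge b|\nu|^2-C\,|[a,Y]|\,|Y|-Cf,\\
-2\ip{\psi'}\Sigma&\ge4b|\Sigma|^2-C\,|J_\psi Y|\,|Y|-Cf,\\
2|\mathcal BY|^2&\ge\big|[a,Y]+J_\psi Y\big|^2-2|kY|^2\ge|[a,Y]|^2+|J_\psi Y|^2+4b|\Xi|^2-Cf.
\end{align*}
Add these inequalities. The squares in the third line absorb the mixed terms in the first two, so
\[ \tfrac12f''\ge b\big(|\nu|^2+4|\Sigma|^2+4|\Xi|^2\big)-Cf. \]
Lemma \ref{algebra}(iii) now gives the first inequality of \eqref{KOeq}.

The second follows by the Keller-Osserman comparison \cite{Kel,Oss}. By shrinking the interval, we may assume that it is finite and that $f$ is bounded on it. We have $f''\ge\frac{c_0}2f^2-C_1$. For large $C_2$, the function $\bar f=C_2(1+(r-r_-)^{-2}+(r_+-r)^{-2})$ satisfies the opposite inequality. At a positive maximum of $f-\bar f$ we would have $0\ge\frac{c_0}2(f^2-\bar f^2)>0$. Hence $f\le\bar f$.
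\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Suppose $Y$ is bounded near $t_1<\infty$. Then so are $a$ and $\varphi$, by \eqref{ea} and \eqref{ephi}. The solution of \eqref{eY}--\eqref{ephi} therefore continues past $t_1$, and \eqref{static} persists by analyticity. This contradicts maximality.

So $f$ is unbounded, and at some point $f>C/c_0$ and $f'>0$. By \eqref{KOeq}, $f$ is increasing from there on, so $f\to\infty$. Finally, \eqref{F11} gives
\[ \ip h{F(\xi_2,\bar\xi_2)-F(\xi_1,\bar\xi_1)}=2|Z|^2-(e^{4r}+\epsilon e^{-4r})|h|^2\longrightarrow\infty.\qedhere \]
\end{proof}

\subsection{Asymptotics}\label{asymptotics}

Fix a solution on $\{t>t_0\}$. By Proposition \ref{KO}, $Y$ is bounded as $t\to\infty$. So is $a$, since \eqref{ea} has the form $a'+(\frac{16}3+o(1))a=O(1)$. By \eqref{ephi}, $\dot\varphi=O(t^{-2})$, so $\varphi=m+O(t^{-1})$ for some $m\in i\fl$. Write $X^\perp$ for the orthogonal projection of $X$ to the image of $\ad m$.

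\begin{lemma}\label{massive}
$Y^\perp$, $a^\perp$ and $\varphi^\perp$ decay faster than any power of $t$.
\end{lemma}

\begin{proof}
The operator $J_m$ is symmetric and invertible on $V^\perp$, and vanishes on its complement. By variation of constants, a bounded $V^\perp$-valued solution of $\dot y=J_my+O(t^{-p})$, $p>0$, is itself $O(t^{-p})$. Equation \eqref{eY} reads
\begin{equation}\label{Yt}
\dot Y=J_mY+J_{\varphi-m}Y+\tfrac3{4\lambda}([a,Y]-kY).
\end{equation}
Hence $Y^\perp=O(t^{-1})$.

Suppose that $Y^\perp=O(t^{-p})$. The kernel of $\ad m$ is a subalgebra containing $h$ and $m$, so
\[ |[X,X']^\perp|\le C(|X^\perp||X'|+|X||X'^\perp|). \]
Thus $\Sigma^\perp$ and $\Xi^\perp$ are $O(t^{-p})$, and \eqref{ephi} gives $\varphi^\perp=O(t^{-p-1})$. By \eqref{static},
\[ [a^\perp,m]=-\tfrac{8\lambda}\mu\,\Xi^\perp-[a,\varphi-m]^\perp=O(t^{-p-1})+O(t^{-1})|a^\perp|, \]
so $a^\perp=O(t^{-p-1})$. Projecting \eqref{Yt} now gives $\dot Y^\perp=J_mY^\perp+O(t^{-p-1})$. Hence $Y^\perp=O(t^{-p-1})$, and the lemma follows by induction.
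\end{proof}

\begin{lemma}\label{energy}
The function $E=\lambda\mu^2\ip\varphi{\dot\varphi}$ satisfies $\dot E=\lambda\mu^2|d_A\Phi|^2$, and tends to $2\epsilon\ip mh$ as $t\to\infty$. Moreover $\varphi-m=o(t^{-2})$.
\end{lemma}

\begin{proof}
The second equation of \eqref{mono} is equivalent to $*d_A\Phi=F_A\wedge\operatorname{Re}\Omega$. The Bianchi identity then gives $d_A^*d_A\Phi=0$, and the formula for $\dot E$ follows.

Since $\ip m\Sigma=-\frac12\ip{J_mY}Y=O(|Y^\perp|^2)$, Lemma \ref{massive} and \eqref{ephi} give
\[ \lambda\mu^2\ip m{\dot\varphi}=2\epsilon\ip mh+O(t^{-p})\quad\text{for every }p. \]
Put $I(t)=\int_t^\infty(\lambda\mu^2)^{-1}\sim\frac14t^{-4}$. The identity $|m|^2-|\varphi|^2+|m-\varphi|^2=2\ip m{m-\varphi}$ becomes
\begin{equation}\label{id}
2\int_t^\infty\frac E{\lambda\mu^2}+|m-\varphi|^2=\big(4\epsilon\ip mh+o(1)\big)I(t).
\end{equation}
As $E$ is non-decreasing, \eqref{id} shows that it has a finite limit. In particular $\int^\infty\lambda\mu^2|\dot\varphi|^2<\infty$, and Cauchy-Schwarz gives $|m-\varphi|^2=o(I)$. Dividing \eqref{id} by $I$ now identifies the limit.
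\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For a solution on all of $M$ we have $E(0)=0$. So $\int_M|d_A\Phi|^2=2\epsilon\operatorname{Vol}(S)\ip mh$. If $\epsilon=0$, then $d_A\Phi=0$ and $A$ is an instanton.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
By the last two lemmas, $J_\psi Y=\frac43\lambda(J_mY^\perp+J_{\varphi-m}Y)=O(t^{-1})$. Together with \eqref{limits}, this shows that the bounded curve $x=(a,Y)$ satisfies
\begin{equation}\label{flow}
x'=-\operatorname{diag}(\tfrac{16}3,\tfrac12)\nabla W(x)+O(e^{-\kappa r})
\end{equation}
for some $\kappa>0$. For large $C_1$, the function $\widetilde W=W(x)+C_1e^{-2\kappa r}$ therefore obeys
\[ \widetilde W'\le-\tfrac14|\nabla W|^2-e^{-2\kappa r}. \]
It decreases to a limit $W_\infty$. The function $\nabla W(x(r))$ is square integrable and Lipschitz, so it tends to zero. Thus every accumulation point of $x$ is a critical point with value $W_\infty$.

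Apply Lemma \ref{loj} on a finite cover of the compact set of accumulation points. For large $r$ this gives
\[ 0\le\widetilde W-W_\infty\le C\big(|\nabla W|^2+e^{-2\kappa r}\big)\le-C'\,\widetilde W'. \]
So $\widetilde W-W_\infty$ decays exponentially, and hence so does $\int_r^{r+1}|\nabla W|^2$. By \eqref{flow}, $x$ converges exponentially in $r$ to a critical point $(\beta,Y_\infty)$, and $x'\to0$.

We check the other conditions in \eqref{model}. Lemma \ref{massive} shows that $m$ commutes with $\beta$ and $Y_\infty$. By \eqref{ephi}, $t^2\dot\varphi\to-6\Sigma(Y_\infty)$, which must vanish because $\int^\infty t^5|\dot\varphi|^2<\infty$. Also $[a,\psi]=\frac43\lambda([a^\perp,m]+[a,\varphi-m])\to0$, so $\Xi(Y_\infty)=0$ by \eqref{static}.

Finally, $A(\se_1)-Y_1$ and $A(\sff_2)-Y_2$ decay exponentially in $r$, together with their derivatives. So the coefficients of $A$ in a left-invariant basis converge at a polynomial rate in $t$, and their $r$-derivatives are bounded. Left-invariant $p$-forms have norm $O(t^{-p})$, which gives the estimates for $A-A_\infty$ and $F_A$. The estimate for $\Phi$ is in Lemma \ref{energy}.
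\end{proof}

\begin{remark}
The first-order equations are essential. On $T^*S^3$, the invariant $U(1)$-connection with curvature $i\omega$ is Yang-Mills, and its curvature has constant norm.
\end{remark}

\subsection{Solutions to the Instanton Equations}\label{instantons}

Let $\cX=L\backslash L^\C$. This is a simply connected symmetric space of non-positive curvature, with geodesics $r\mapsto Le^{r\beta}g$ for $\beta\in i\fl$. Any curve in $\cX$ has a \emph{horizontal} lift $g(r)$, meaning that $g'g^{-1}\in i\fl$. In the frame defined by this lift, the velocity is $g'g^{-1}$ and the acceleration is its derivative.

For fixed $\beta$, every element of $L^\C$ can be written $lue^x$, where $l\in L$, $u\in U_\beta$, and $x\in i\fl$ commutes with $\beta$. The distance between $Le^{r\beta}g$ and $Le^{r\beta}ue^xg$ tends to $|x|$, while distinct geodesics from a common point diverge. Hence the distance between two geodesics tends to zero exactly when their data are related by \eqref{equiv}.

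We need Levinson's theorem in the following form.

\begin{lemma}\label{lev}
Let $g(r)\in L^\C$ solve $g'=(\beta+p(r))g$, where $\beta\in i\fl$ and $p$ is continuous and integrable near infinity. Then, for large $r$, $g(r)=e^{y(r)}e^{r\beta}g_\infty$ with $g_\infty\in L^\C$ and $y(r)\to0$ in $\fl^\C$.
\end{lemma}

\begin{proof}
For small $y$, the curve $e^{y}e^{r\beta}$ is a solution if $y'=[\beta,y]+q$, where $q=\frac{\ad y}{e^{\ad y}-1}\,p$. Let $\Pi$ be the projection to the negative eigenspaces of $\ad\beta$. For large $R$, the map
\[ y\longmapsto\int_R^re^{(r-s)\ad\beta}\,\Pi q\,ds-\int_r^\infty e^{(r-s)\ad\beta}(1-\Pi)q\,ds \]
is a contraction of a small ball in $C_0([R,\infty),\fl^\C)$. Its fixed point gives one solution. Every other solution is a right translate of this one.
\end{proof}

Now let $\cP$ be an equivariant holomorphic $G^\C$-bundle. Along $c$, choose a frame $p(r)$ in which $H$ acts by $\rho$ and the $\xi_0$-component of the $\bar\partial$-operator vanishes. This only requires solving a linear ODE. Since $F^{0,2}=0$, the $\xi_1$- and $\xi_2$-components form a constant $Z^0\in V$, with $[Z_1^0,Z_2^0]=\epsilon h$. In this frame, equivariant automorphisms of $\cP$ are constants in $L^\C$.

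Over the principal orbits, an invariant reduction to $G$ is a curve $\gamma$ in $\cX$. If $g$ is a horizontal lift of $\gamma$, then the Chern connection in the frame $pg^{-1}$ is in the temporal gauge, with
\[ a=g'g^{-1},\qquad Z=\Ad_gZ^0 . \]
With $\varphi=0$, equations \eqref{eY}, \eqref{ephi} and \eqref{static} hold automatically. The trace $\Lambda F$ is a constant multiple of $\lambda^{-2}$ times the difference of the two sides of \eqref{ea}.

We regard reductions as Hermitian metrics on the associated bundle of rank $n$, and quote two results. First, on a compact K\"ahler manifold with non-empty boundary, each smooth boundary value is attained by a unique smooth metric with $\Lambda F=0$ \cite[Theorem 1]{Don92}. Second, the function
\[ \sigma(\sH_1,\sH_2)=\log\frac{\tr\sH_1^{-1}\sH_2+\tr\sH_2^{-1}\sH_1}{2n}\ \ge0 \]
satisfies
\begin{equation}\label{sigma}
\Delta\sigma\ge-C\big(|\Lambda F_{\sH_1}|+|\Lambda F_{\sH_2}|\big),\qquad \Delta=\operatorname{div}\operatorname{grad}.
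\end{equation}
This is \cite[Lemma 3.1]{Sim}, applied to the sum of the bundle and its dual. Note that $\sigma$ is small exactly when the distance between the two metrics is small.

\begin{proof}[Proof of Theorem \ref{C}]
\emph{From instantons to balanced pairs.} For an invariant HYM reduction, the proof of Theorem \ref{A}(ii) shows that $(a,Y)\to(\beta,Y_\infty)$ exponentially, with $\nu(Y_\infty)=\beta$. By Lemma \ref{lev}, $g=e^ye^{r\beta}g_\infty$ with $y\to0$. As $N_je^{-2r}\to1$, it follows that
\[ e^{-2r}\Ad(e^{r\beta}g_\infty)Z^0\to Y_\infty . \]
So $(\beta,g_\infty)$ is balanced. Its class is determined by $\gamma$, since the distance from $\gamma$ to the corresponding geodesic tends to zero.

\emph{Injectivity.} If two HYM reductions give the same class, then $\sigma$ is subharmonic by \eqref{sigma} and tends to zero at infinity. Hence they coincide.

\emph{Surjectivity.} Given a balanced pair $(\beta,g)$, choose a smooth invariant reduction $\sH_0$ on $M$ which equals $Le^{r\beta}g$ for large $r$. There $a=\beta$, and $Y\to Y_\infty$ exponentially. So $|\Lambda F_{\sH_0}|\le C(1+t^2)^{-1-\kappa/2}$ for some $0<\kappa<4$. For any constant $C_1>0$, the positive function
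\[ B(t)=C_1\int_t^\infty\frac1{\lambda\mu^2(s)}\int_0^s\lambda\mu^2(\tau)\,(1+\tau^2)^{-1-\kappa/2}\,d\tau\,ds=O(t^{-\kappa}) \]
satisfies $\Delta B=-C_1(1+t^2)^{-1-\kappa/2}$. Let $\sH_T$ be the HYM metric on $M_T=\{t\le T\}$ which equals $\sH_0$ on the boundary. It is invariant by uniqueness. For $C_1$ large, \eqref{sigma} gives $\sigma(\sH_T,\sH_0)\le B$ for all $T$.

We check that $\sH_T$ is a reduction to $G$. As $G^\C$ is reductive, it is the stabiliser of a vector $v$ in some representation of $GL_n(\C)$. It also fixes the dual vector $v^*$, defined using a $U(n)$-invariant inner product. Both define holomorphic sections of associated bundles, so $|v|^2+|v^*|^2$ is subharmonic for the metric $\sH_T$. At a metric $e^x$, with $x$ Hermitian, this function equals $2\ip{\cosh(x)v}{v}$. It takes its least possible value exactly when $xv=0$, that is, when $x\in i\fg$. This value is attained on $\partial M_T$, and hence throughout $M_T$.

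For $T<T'$, the maximum principle gives $\sigma(\sH_T,\sH_{T'})\le B(T)$ on $M_T$. So the $\sH_T$ converge locally uniformly to a continuous invariant reduction $\sH$, with $\sigma(\sH,\sH_0)\le B$. The restriction of $\sH$ to $\partial M_T$ is invariant, hence smooth. By the maximum principle, the HYM metric with this boundary value is the uniform limit of $\sH_{T'}$ on $M_T$ as $T'\to\infty$. Thus $\sH$ is smooth and HYM. Since $B\to0$, its class is that of $(\beta,g)$.

Finally, a gauge equivalence between two of these instantons is the same as an element of $\operatorname{Aut}\cP$ carrying one reduction to the other.
\end{proof}

\begin{remark}
Take $G=SU(2)$ and $\varrho=\mathrm{Id}$ on $T^*S^3$, so that $\Ad_gZ^0=(z\se,z^{-1}\sff)$. The balanced classes are $\beta=0$ with $|z|\in(0,\infty)$, and $\beta=\pm\sh$ with $|z|=1$. These match the interior and the two flat endpoints of Stein's interval $-1\le\xi\le1$.
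\end{remark}

\subsection{Solutions to the Monopole Equations}\label{monopoles}

Now let $M=T^*S^3$ and $P=P_\varrho$. Then $N_1=N_2=N$, so \eqref{eY} and \eqref{ea} become
\begin{equation}\label{stenzel}
Z'=[a,Z]+J_\psi Z,\qquad(\mu^2a)'=\mu^2b\,\nu(Y).
\end{equation}
For a solution on $M$, the functions $a,\varphi,Z$ are smooth up to $t=0$. There $\xi_1$ and $\xi_2$ lie in the complexified isotropy algebra, so $Z(0)=(X_0,X_0^*)$. The residual gauge group is $Z_G(\varrho)$.

\begin{proof}[Proof of Theorem \ref{D}(i)]
Let $q=\mu^2\ip{[a,Z]}Z=\ip{\mu^2a}{\nu(Z)}$. By \eqref{stenzel} and Lemma \ref{algebra}(ii),
\[ q'=\mu^2N^2\big(b|\nu(Y)|^2+2|[a,Y]|^2+4b|\Xi|^2\big)\ge0. \]
We have $q(0)=0$. The hypothesis means that $Y=Y^\perp$, so $q\to0$ at infinity by Lemma \ref{massive}. Hence $\nu(Y)\equiv0$. Then $\mu^2a$ is constant, and it vanishes at $t=0$.

If $m$ is regular, its centraliser is abelian and contains $h$, so it meets $\fg_+$ trivially.
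\end{proof}

Suppose $a\equiv0$. Then $(Z_1-Z_2^*)'=[\psi,Z_1-Z_2^*]$, so $Z=(X,X^*)$ for some $X(t)\in\fg_+$. The whole system reduces to
\begin{equation}\label{bog}
\dot X=-[\varphi,X],\qquad\dot\varphi=w\,(h-[X,X^*]),\qquad w=\frac2{\lambda\mu^2}.
\end{equation}
Write $X=\Ad_gX_0$, where $\dot g=-\varphi g$ and $g(0)=1$. Then $\gamma=Lg$ is a curve in $\cX$ starting at the base point $o$.

Since $h$ is $L$-invariant, there is a homomorphism $\chi:L^\C\to\R$, trivial on $L$, with $\chi(e^x)=\ip hx$ for $x\in i\fl$. Consider the Kempf-Ness function
\[ \cK(Lg)=\tfrac12|\Ad_gX_0|^2-\chi(g). \]
Its gradient is $[X,X^*]-h$, and its Hessian in the direction $x$ is $2|[x,X]|^2$. So $\cK$ is convex, with a minimum at $o$, and \eqref{bog} says that
\begin{equation}\label{newton}
\nabla_t\dot\gamma=w\nabla\cK(\gamma).
\end{equation}
Suppose $\gamma$ solves \eqref{newton}, and $\tilde\gamma$ solves it up to an error of norm $\mathcal E(t)$. Convexity of $\cK$ and of the distance function shows that $D=d(\gamma,\tilde\gamma)$ satisfies
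\begin{equation}\label{compare}
\ddot D\ge-\mathcal E\quad\text{wherever }D>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}(ii)]
\emph{The label, and uniqueness.} For a solution on $M$, $\varphi-m$ is integrable by Lemma \ref{energy}. By Lemma \ref{lev}, applied in the variable $t$, the curve $\gamma$ is asymptotic to a geodesic $Le^{-tm}g_\infty$. Decomposing $g_\infty^{-1}$ as in \S\ref{instantons}, with $\beta=-m$, we see that $\gamma$ stays at bounded distance from a unique ray $\gamma_0=Le^{-tm_0}$ issuing from $o$, and that $m_0$ is $L$-conjugate to $m$.

Since $Y$ is bounded at infinity, $X$ grows at most polynomially. Hence so does $\Ad(e^{-tm_0})X_0$, which means that $m_0\in\mathcal C_\varrho$. If two solutions have the same label $m_0$, their distance $D$ is bounded, vanishes at $t=0$, and is convex by \eqref{compare}. So they coincide. The group $Z_G(\varrho)$ acts on the label by conjugation.

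\emph{Existence.} Let $m_0\in\mathcal C_\varrho$. The ray $\gamma_0$ solves \eqref{newton} up to the error $\mathcal E=w|\nabla\cK(\gamma_0)|$. This is $O(t^{-1})$ at zero and $O(t^{-5})$ at infinity. So
\[ B(t)=\int_0^\infty\min(s,t)\,\mathcal E(s)\,ds \]
is bounded, tends to zero as $t\to0$, and satisfies $\ddot B=-\mathcal E$.

Minimise $\int_{1/j}^j\big(\frac12|\dot\gamma|^2+w\cK(\gamma)\big)dt$ among curves agreeing with $\gamma_0$ at both ends. A minimiser $\gamma_j$ exists because $\cK$ is bounded below, and it solves \eqref{newton}. By \eqref{compare}, $d(\gamma_j,\gamma_0)\le B$. The equation then bounds the derivatives of $\gamma_j$ on compact intervals. So a subsequence converges to a solution $\gamma$ on $(0,\infty)$, with $d(\gamma,\gamma_0)\le B$.

The function $\cK(\gamma(t))$ is convex and approaches the minimum of $\cK$ as $t\to0$, so it is non-decreasing. Since $\frac d{dt}|\dot\gamma|^2=2w\frac d{dt}\cK(\gamma)$, the speed of $\gamma$ is bounded near $t=0$. Hence $\gamma$ has a horizontal lift with $g(0)=1$. This gives a solution of \eqref{bog} with
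\begin{equation}\label{near0}
X-X_0=O(t),\qquad\dot X,\varphi=O(1),\qquad\dot\varphi=O(t^{-1})\qquad\text{as }t\to0 .
\end{equation}

\emph{Smoothness at the zero section.} Let $SU(2)$ act on $\R^3\times G$ through $\varrho$. Let $\hat A$ be the spherically symmetric connection in radial gauge with $\hat A(\se)=X$. The product connection corresponds to $X\equiv X_0$. We have $F(\partial_t,\se)=\dot X$ and $F(\se,\sff)=[X,X^*]-h$. So \eqref{bog} is the Bogomol'nyi equation for $(\hat A,i\varphi)$ in the metric $dt^2+\frac14\lambda\mu^2g_{S^2}$, suitably oriented. This metric is smooth on $\R^3$.

By \eqref{near0}, the connection form and the Higgs field are bounded, with first derivatives $O(t^{-1})$. So they lie in $W^{1,2}$ near the origin. Uhlenbeck's theorem \cite{Uhl} provides a $W^{2,2}$, hence continuous, gauge transformation to Coulomb gauge on a small ball. In that gauge the pair is smooth, by elliptic regularity. Put this smooth pair in radial gauge. The gauge transformation relating it to our pair is then constant along rays and continuous at the origin, so it is constant. Thus $(\hat A,i\varphi)$ is smooth.

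The connection on $P_\varrho$ has $a=0$ and $A(\se_1)=A(\se_2)=X/(2\cosh2r)$. It is therefore the extension, by the canonical connection of $K\to K/\triangle SU(2)$, of the spherically symmetric connection with coefficient $X/\cosh2r$. The connection form of the latter is
\[ \frac{\hat A}{\cosh2r}+\Big(\frac1{\cosh2r}-1\Big)\alpha, \]
where $\alpha$ is a constant multiple of $|x|^{-2}\varrho_*(x\times dx)$. This is smooth, since $r$ is an odd function of $t=|x|$. So we have a smooth solution on $M$, and its label is $m_0$.
\end{proof}

\appendix
\section{Extending holomorphic bundles over the singular orbit}\label{app}

\begin{prop}\label{bundles}
The $K$-equivariant holomorphic $G^\C$-bundles on $M$ are given by a homomorphism $\varrho:H'\to G$, with $\rho=\varrho|_H$, together with $Z^0\in V$ as follows.
\begin{enumerate}[\normalfont(i)]
\item On $T^*S^3$: $Z^0=(\varrho_*\se,\varrho_*\sff)$.
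\item On $\cO(-1)\oplus\cO(-1)$: $Z_2^0=\varrho_*\sff_2$, and $Z_1^0\in\fg_+$ is any element commuting with $Z_2^0$.
\item On $\cO(-2,-2)$: $Z^0$ is any commuting pair in the sum of the eigenspaces of $\ad a_*$ with eigenvalue at least $2$, where $a_*=\varrho_*(\sh_1-\sh_2)$.
\end{enumerate}
The underlying smooth equivariant bundle is determined by the conjugacy class of $\varrho$. For fixed $\varrho$, the isomorphisms are the $g\in L^\C$ carrying one $Z^0$ to the other. In case (iii) they are subject to the further condition that $e^{ra_*}ge^{-ra_*}$ converges as $r\to-\infty$.
\end{prop}

\begin{proof}
The simply connected group $K^\C$ acts holomorphically on $M$. Its generators lift to $G^\C$-invariant holomorphic vector fields on $\cP$. These are complete, so $K^\C$ acts on $\cP$. The isotropy algebra at $c(r)$ is spanned by $\sh_1+\sh_2$, $\xi_1$ and $\xi_2$. The frame $p(r)$ is an orbit of $\exp r(\sh_1-\sh_2)$, and in this frame the isotropy algebra acts by $h$, $Z_1^0$ and $Z_2^0$. Case (i) follows, because $T^*S^3=K^\C/\triangle SL_2(\C)$.

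In the other cases $M=K^\C\times_QM_0$, where $M_0$ is a fibre of the vector bundle and $Q=H'^\C\ltimes\exp\mathfrak n$. Here $\mathfrak n=\langle\se_1\rangle$ in case (ii) and $\mathfrak n=\langle\se_1,\sff_2\rangle$ in case (iii), and $\mathfrak n$ acts trivially on $M_0$. So we must describe the $Q$-equivariant bundles on $M_0$.

Choose a point of $\cP$ over $0\in M_0$ at which $H'$ acts by a homomorphism $\varrho$ into $G$. The twisted action $p\mapsto kp\varrho(k)^{-1}$ of $H'$ fixes this point. Linearising it there gives an equivariant local holomorphic section. A subgroup $\C^*\subset H'^\C$ contracts $M_0$ to $0$, so the section extends over $M_0$. Thus $\cP|_{M_0}=M_0\times G^\C$, with $H'^\C$ acting through $\varrho$.

The action of $\mathfrak n$ is then an $H'^\C$-equivariant holomorphic map from $M_0$ to the Lie algebra homomorphisms $\mathfrak n\to\fg^\C$. Since $M_0\setminus\{0\}$ is a single orbit, such a map on $M_0\setminus\{0\}$ amounts to one value, invariant under the stabiliser. This gives the commutation conditions in (ii) and (iii). In case (ii) the map extends over $0$ by Hartogs' theorem. In case (iii) its value at $c(r)$ is $e^{-2r}\Ad(e^{ra_*})Z^0$, and it extends exactly when this is bounded as $r\to-\infty$. Isomorphisms are equivariant holomorphic maps $M_0\to G^\C$ which intertwine the actions of $\mathfrak n$, and the same argument describes them.
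\end{proof}

\end{document}
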